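# Principal curvatures of closed sets: a short proof by monotonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Santilli proved that the Hug–Last–Weil principal curvatures of an arbitrary closed set can be read from the approximate differential of its spherical image map, at every point of almost every normal segment. We give a short proof from Rademacher's theorem, Lebesgue's density theorem and Fubini's theorem. The idea is that the nearest point map is monotone, so a single tangent plane of the normal bundle forces differentiability along the normal segment.

## 1. The theorem

Let $A\subset\mathbb R^n$ be nonempty and closed, with $n\ge2$. Let $\delta(x)$ be the distance from $x$ to $A$, and let
$$P(x)=\{a\in A:|x-a|=\delta(x)\}.$$
Where $P(x)$ is a single point, call it $\xi(x)$. If also $x\notin A$, put $\nu(x)=(x-\xi(x))/|x-\xi(x)|$. For $s>0$ define
$$N_s=\{(a,u)\in A\times\mathbb S^{n-1}:\delta(a+su)=s\}.$$
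The *normal bundle* is $N=\bigcup_{s>0}N_s$. On it we put $\rho(a,u)=\sup\{s:(a,u)\in N_s\}$.

Tangent planes of countably rectifiable sets have their usual almost-everywhere meaning [F2, 3.2.16–3.2.19]. On a bi-Lipschitz piece $\varphi(K)$, the tangent plane is the image of $D\varphi$. Tangent planes are *local*: two such sets of the same dimension have the same plane at almost every common point.

The *principal curvatures* $-\infty<\lambda_1\le\dots\le\lambda_{n-1}\le\infty$ of Hug, Last and Weil [HLW] are characterized as follows. At $\mathcal H^{n-1}$-almost every $(a,u)\in N$, the tangent plane of $N$ is
$$L(a,u)=\operatorname{span}\{(e_i,\lambda_ie_i):1\le i\le n-1\}\tag{1}$$
for some orthonormal basis $(e_i)$ of $u^\perp$. Here $(e_i,\infty e_i)$ means $(0,e_i)$.

For sets of positive reach, this description is Zähle's [Z]. In [HLW] the curvatures are transferred to $N$ by covering it with countably many normal bundles of such sets, which preserves (1) by locality. We use (1) only to say what the $\lambda_i$ are. The rectifiability of $N$ and the existence of the basis in (1) are both proved below.

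The plane $L$ determines the $\lambda_i$. Indeed, let $T=T(a,u)$ be its projection to the first factor. The finite $\lambda_i$ are the eigenvalues of the form on $T$ given by
$$Q(p,p')=p\cdot q',\qquad p\in T,\quad (p',q')\in L.$$

**Theorem 1** (Santilli [S1, Theorem 1.1]).

**(a)** *The map $\nu$ is approximately differentiable, with symmetric approximate differential, at Lebesgue-almost every $x\notin A$.*

**(b)** *For $\mathcal H^{n-1}$-almost every $(a,u)\in N$, the same holds at $a+ru$ for every $0<r<\rho(a,u)$. If $\chi_1\le\dots\le\chi_{n-1}$ are the eigenvalues of $\operatorname{ap}D\nu(a+ru)$ on $u^\perp$, then*
$$\lambda_i(a,u)=\frac{\chi_i}{1-r\chi_i},\qquad i=1,\dots,n-1,$$
*where the quotient is $\infty$ if $\chi_i=1/r$.*

We prove slightly more. At all these points the multivalued map $P$ is *differentiable*, meaning that $P(x)=\{a\}$ and, for some linear map $M$,
$$\sup_{b\in P(y)}|b-a-M(y-x)|=o(|y-x|)\qquad\text{as }y\to x.\tag{2}$$

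### Previous results

For sets of positive reach, the theorem is due to Federer [F1] and Zähle [Z]. Part (a) also follows from Asplund's theorem [As]. The main difficulty is the phrase "for every $r$" in (b), since nearby normal segments may be much shorter than the given one.

Santilli's proof [S1, §§2–4] first establishes differentiability on almost every level set of $\delta$. It uses results of Fu [Fu] and Rataj–Winter [RW] on parallel sets, the second-order rectifiability theorem of Menne–Santilli [MS], and the theory of higher-order approximate differentiability of sets [S2]. It then transports differentiability along normal segments by Buczolich's theorem [B] that bi-Lipschitz maps preserve density points.

Kolasiński and Santilli [KS, Theorem 1.5] later proved pointwise differentiability along almost every normal segment, for all uniformly convex $C^2$ norms. They use curvature estimates for level sets, an auxiliary reach function defined by densities, and again [B]. Hug and Santilli [HS, §3] build the corresponding curvature theory on that result. A related forward propagation theorem for Hamilton–Jacobi equations is [CCHW, Theorem 3.8].

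### What is new

The contribution is the proof, since the statement and its pointwise form are known. We start from a tangent plane of $N_s$ and obtain (2) for all $0<r<s$ at once. The transport step and the analysis of level sets both disappear.

The proof uses none of the results just listed. It also avoids Alexandrov's theorem and the area and coarea formulas. It is contained in Section 2. Section 3, which is not needed for Theorem 1, derives the other two theorems in the introduction of [S1].

The ingredients are classical. Inequality (5) below expresses Asplund's observation that $P$ lies in the subdifferential of a convex function. Lemma 1 uses Minty's trick [M], in the spirit of the differentiability theory of monotone maps [Mi, R, AA]. The estimates in Lemma 2 are infinitesimal versions of those in [F1, 4.8].

## 2. Proof of Theorem 1

If $(a,u)\in N_s$, the open ball of radius $s$ about $a+su$ misses $A$. Equivalently,
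$$2s\,u\cdot(b-a)\le|b-a|^2\qquad\text{for all }b\in A.\tag{3}$$
For $0<r<s$, that ball contains the closed ball of radius $r$ about $a+ru$, except for the point $a$. Hence
$$P(a+ru)=\{a\}\qquad\text{for }(a,u)\in N_s,\ 0<r<s.\tag{4}$$
Thus the closed sets $N_s$ decrease with $s$, and $N_s=\{\rho\ge s\}$. In particular, $\rho$ is a Borel function.

Next let $b_i\in P(y_i)$, with indices taken modulo $k$. Summing the inequalities $|y_{i+1}-b_{i+1}|^2\le|y_{i+1}-b_i|^2$ gives
$$\sum_{i=1}^k b_i\cdot(y_{i+1}-y_i)\le0.\tag{5}$$
The case $k=2$ says that $P$ is *monotone*: $(b_1-b_2)\cdot(y_1-y_2)\ge0$.

Call $v$ a *velocity* of a set $E$ at $z$ if, for all small $h>0$, there are points $z_h\in E$ with $z_h=z+hv+o(h)$. No continuity in $h$ is required.

**Lemma 1.** *Suppose that $P(x)=\{a\}$ and that $M$ is linear. Suppose that for every $w\in\mathbb R^n$, the pair $(w,Mw)$ is a velocity of the graph of $P$ at $(x,a)$. Then (2) holds, and $M$ is symmetric and positive semidefinite.*

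*Proof.* Let $y_j\to x$ with $y_j\ne x$, and let $b_j\in P(y_j)$. The $b_j$ are bounded and their limit points lie in $P(x)$, so $b_j\to a$. Put $h_j=|y_j-x|+|b_j-a|$, and pass to a subsequence such that
$$(y_j-x,\ b_j-a)/h_j\to(v,p)\ne(0,0).$$
Apply monotonicity to $(y_j,b_j)$ and a point $(x,a)+h_j(w,Mw)+o(h_j)$ of the graph. Dividing by $h_j^2$ and passing to the limit gives
$$(p-Mw)\cdot(v-w)\ge0\qquad\text{for every }w.$$
Take $w=v+t(p-Mv)$, divide by $t>0$, and let $t\downarrow0$. This gives $p=Mv$. Therefore $v\ne0$, and
$$\frac{|b_j-a-M(y_j-x)|}{|y_j-x|}\to\frac{|p-Mv|}{|v|}=0.$$
Every sequence $(y_j,b_j)$ has such a subsequence, so (2) holds.

Now put $y_i=x+hw_i$ in (5). We may replace $b_i$ by $b_i-a$, because the increments sum to zero. Dividing by $h^2$ and using (2), we obtain
$$\sum_{i=1}^k Mw_i\cdot(w_{i+1}-w_i)\le0$$
for every closed polygon $(w_i)$. The case $k=2$ gives $Mw\cdot w\ge0$ for all $w$. Polygons inscribed in the loop $w(t)=e\cos t+e'\sin t$ give, in the limit,
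$$0\ge\int_0^{2\pi}Mw(t)\cdot \dot w(t)\,dt=\pi\,(Me\cdot e'-Me'\cdot e).$$
Exchanging the arbitrary vectors $e$ and $e'$ shows that $M$ is symmetric. ∎

**Lemma 2.** *Each $N_s$ is a countable union of bi-Lipschitz images of compact subsets of $\mathbb R^{n-1}$. At $\mathcal H^{n-1}$-almost every $(a,u)\in N_s$, the tangent plane $L$ has the following properties:*

1. *$L$ lies in $u^\perp\times u^\perp$ and consists of velocities of $N_s$ at $(a,u)$.*
2. *For every $0<r<s$, the map $(p,q)\mapsto p+rq$ is an isomorphism from $L$ onto $u^\perp$.*

*Proof.* Suppose that $z_j=(a_j,u_j)$ and $z_j'=(a_j',u_j')$ both tend to $(a,u)$ in $N_s$, and that $(z_j-z_j')/h_j\to(p,q)$ for some $h_j>0$. We claim that
$$p,q\in u^\perp,\qquad\text{and, for }0<r<s,\qquad p+rq=0\ \Longrightarrow\ p=q=0.\tag{6}$$
Apply (3) at $z_j$ with $b=a_j'$, and at $z_j'$ with $b=a_j$. Dividing by $h_j$ gives $u\cdot p=0$ in the limit. The identity $(u_j+u_j')\cdot(u_j-u_j')=0$ gives $u\cdot q=0$. Monotonicity at the points $a_j+su_j$ and $a_j'+su_j'$ gives $p\cdot(p+sq)\ge0$. If $p=-rq$, this reads $-r(s-r)|q|^2\ge0$, which proves (6).

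Fix $(a,u)\in N_s$, and let $\ell(b,v)$ be the orthogonal projection of $b+\frac s2v$ onto $u^\perp\cong\mathbb R^{n-1}$. The linear map $\ell$ is bi-Lipschitz on some compact neighbourhood of $(a,u)$ in $N_s$. Otherwise there would be pairs $z_j\ne z_j'$ in $N_s$ tending to $(a,u)$ whose normalized differences converge to a unit vector in $\ker\ell$, contrary to (6). Countably many such neighbourhoods cover $N_s$, which proves the first assertion.

Write one of them as $\varphi(K)$, where $K\subset\mathbb R^{n-1}$ is compact and $\ell\circ\varphi=\mathrm{id}$ on $K$. Extend $\varphi$ to a Lipschitz map on $\mathbb R^{n-1}$. By the theorems of Lebesgue and Rademacher, almost every $t\in K$ is a density point of $K$ at which $\varphi$ is differentiable.

At such a point, every $e\in\mathbb R^{n-1}$ is a velocity of $K$. Otherwise $K$ would miss the ball of radius $\varepsilon h$ about $t+he$, for a fixed $\varepsilon>0$ and arbitrarily small $h$. Consequently $D\varphi(t)e$ is a velocity of $N_s$ at $\varphi(t)$, and $\ell D\varphi(t)e=e$. So $L=\operatorname{im}D\varphi(t)$ is an $(n-1)$-dimensional plane of velocities. The remaining assertions follow from (6), applied at $\varphi(t)$ with $z_j'=\varphi(t)$. ∎

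**Proof of Theorem 1.** Let $Z\subset N$ be the union of the exceptional sets in Lemma 2 over all rational $s>0$. Then $\mathcal H^{n-1}(Z)=0$. Fix $(a,u)\in N\setminus Z$ and any $0<r<\rho(a,u)$. Put $x=a+ru$, and choose a rational $s$ with $r<s<\rho(a,u)$.

*Step 1: differentiability at $x$.* By Lemma 2, every $w\in\mathbb R^n$ can be written uniquely as
$$w=p+rq+\tau u,\qquad (p,q)\in L,\quad\tau\in\mathbb R.$$
Define $Mw=p$. Choose points $(a_h,u_h)=(a,u)+h(p,q)+o(h)$ in $N_s$, and set
$$x_h=a_h+(r+h\tau)u_h=x+hw+o(h).$$
By (4), $a_h\in P(x_h)$ for small $h$. So $(w,Mw)$ is a velocity of the graph of $P$ at $(x,a)$. By Lemma 1, (2) holds and $M$ is symmetric and positive semidefinite.

*Step 2: the eigenvalues.* Let $\Pi$ be the orthogonal projection onto $u^\perp$. The differential of $v\mapsto v/|v|$ at $ru$ is $\Pi/r$, and $\Pi M=M$. Hence $\nu$ is differentiable at $x$ relative to its domain, with the symmetric differential
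$$D\nu(x)=(\Pi-M)/r,\qquad\text{that is,}\qquad D\nu(x)(p+rq+\tau u)=q.$$
Let $(e_i)$ be an orthonormal basis of $u^\perp$ with $D\nu(x)e_i=\chi_ie_i$. Its preimage under the isomorphism of Lemma 2 is the following basis of $L$:
$$\big((1-r\chi_i)e_i,\ \chi_ie_i\big),\qquad i=1,\dots,n-1.$$
Since $M\ge0$, we have $\chi_i\le1/r$. The function $\chi\mapsto\chi/(1-r\chi)$ is increasing on $(-\infty,1/r]$. Thus $L$ has the form (1), with $\lambda_i=\chi_i/(1-r\chi_i)$ in the correct order.

*Step 3: almost every $x\notin A$ has been treated.* Every $x\notin A$ equals $a+ru$ for some $(a,u)\in N$ and $0<r\le\rho(a,u)$. By Lemma 2, countably many bi-Lipschitz charts $\varphi=(\varphi_1,\varphi_2):K\to N$ cover $N$. For each of them, the set
$$\{(t,r)\in K\times(0,\infty):\ \varphi(t)\in Z\ \text{ or }\ r=\rho(\varphi(t))\}$$
is Lebesgue-null by Fubini's theorem, because $\varphi^{-1}(Z)$ is null and $\rho$ is Borel. Its image under the locally Lipschitz map $(t,r)\mapsto\varphi_1(t)+r\varphi_2(t)$ is therefore null. These images contain every point of $\mathbb R^n\setminus A$ not treated in Steps 1 and 2.

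In particular, the domain of $\nu$ has full measure in $\mathbb R^n\setminus A$. So the differential found in Step 2 is also the approximate differential. This proves (a) and (b). ∎

## 3. The two companion theorems

Steps 1 and 2 show that $T=\operatorname{im}M$ and $Q(Mw,Mw')=Mw\cdot D\nu(x)w'$. Hence $T$ and $Q$ are the objects $T_A$ and $Q_A$ of [S1, 4.7].

Fix $1\le m\le n-1$. Write $\mathbf p(a,u)=a$ and $E|S=E\cap\mathbf p^{-1}(S)$.

### Support measures

Put $c_i=(1+\lambda_i^2)^{-1/2}$ and $\sigma_i=\lambda_ic_i$, with $(c_i,\sigma_i)=(0,1)$ when $\lambda_i=\infty$. The $m$-th support measure of [HLW] is
$$\mu_m(E)=\frac1{(n-m)\omega_{n-m}}\int_E H\,d\mathcal H^{n-1},\qquad H=\sum_{|I|=m}\ \prod_{i\in I}c_i\prod_{i\notin I}\sigma_i,$$
whenever the integral exists. Here $I\subset\{1,\dots,n-1\}$, and $\omega_k$ is the volume of the unit ball in $\mathbb R^k$. Let $A^{(m)}=\{a\in A:\dim\xi^{-1}(a)=n-m\}$.

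**Theorem 2** ([S1, Theorem 1.2]). *Let $S$ be a countable union of Borel sets of finite $\mathcal H^m$ measure, and let $E\subset N|S$ be $\mathcal H^{n-1}$-measurable. Then*
$$\mu_m(E)=\frac1{(n-m)\omega_{n-m}}\int_{A^{(m)}}\mathcal H^{n-m-1}\{u:(a,u)\in E\}\,d\mathcal H^m(a).$$

The proof below does not need the stratification theorem of [MS]. It uses two textbook results.

- **Coarea formula** [F2, 3.2.22]. Let $f:W\to Y$ be Lipschitz, where $W$ and $Y$ are measurable and countably rectifiable of dimensions $k\ge m$ respectively. Then $\int_WJ_mf\,d\mathcal H^k=\int_Y\mathcal H^{k-m}(f^{-1}(y))\,d\mathcal H^m(y)$. Here $J_mf$ is the product of the $m$ largest singular values of the tangential differential.
- **A consequence of Eilenberg's inequality** [F2, 2.10.25]. If $\mathcal H^m(X)<\infty$ and $f:X\to\mathbb R^m$ is Lipschitz, then almost every fibre of $f$ is finite.

*Proof.* For $a\in A$, the set $C_a=\{y:a\in P(y)\}$ is an intersection of half-spaces, hence convex. By (4), it has the same affine hull as $\xi^{-1}(a)$. For $0\le j\le m$ put
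$$B_j=\{a\in A:\dim C_a\ge n-j\},$$
so that $A^{(m)}=B_m\setminus B_{m-1}$.

*(i) $B_j$ is Borel and countably $j$-rectifiable.* Consider the tuples $(a,y_1,\dots,y_{n-j})$ such that $a\in P(y_i)$ for all $i$ and the vectors $y_i-a$ are linearly independent. They form a locally closed set, so its projection $B_j$ is $\sigma$-compact.

Monotonicity gives $|a-b|\le|(x+a)-(y+b)|$ for $a\in P(x)$ and $b\in P(y)$. Thus $F(x+a)=a$, for $a\in P(x)$, defines a 1-Lipschitz map. If $a\in B_j$, some projection onto $n-j$ coordinates maps $a+C_a$ onto a set with nonempty interior. So $a+C_a$ meets one of the countably many $j$-planes obtained by fixing $n-j$ coordinates at rational values. The images of these planes under $F$ cover $B_j$.

*(ii) $\dim T\le m$ on $(N\setminus Z)|B_m$.* Take $x=a+ru$ as in Step 1. For each $y\in C_a$, the segment from $x$ to $y$ lies in $C_a$, so (2) gives $M(y-x)=0$. Hence $\dim\ker M\ge n-m$.

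*(iii) $\dim T<m$ almost everywhere on $W=N|(S\setminus B_m)$.* Let $\Lambda:\mathbb R^n\to\mathbb R^m$ be a coordinate projection. By Eilenberg's inequality, $S\cap\Lambda^{-1}(y)$ is countable for almost every $y$. For $a\in A\setminus B_m$, the unit normals at $a$ lie in the span of $C_a-a$, which has dimension at most $n-m-1$. They therefore form an $\mathcal H^{n-m-1}$-null set.

So almost every fibre of $\Lambda\circ\mathbf p:W\to\mathbb R^m$ is $\mathcal H^{n-m-1}$-null. By the coarea formula, $\Lambda(T)\ne\mathbb R^m$ almost everywhere on $W$. This holds for each of the finitely many $\Lambda$, which proves (iii).

The vectors $(c_ie_i,\sigma_ie_i)$ form an orthonormal basis of $L$, so the singular values of $\mathbf p$ on $L$ are the $c_i$. Wherever $\dim T\le m$, we therefore have $H=c_1\cdots c_m=J_m\mathbf p$, and this vanishes if $\dim T<m$. By (i)–(iii) and the coarea formula,
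$$\int_EH\,d\mathcal H^{n-1}=\int_{E|B_m}J_m\mathbf p\,d\mathcal H^{n-1}=\int_{B_m}\mathcal H^{n-m-1}\{u:(a,u)\in E\}\,d\mathcal H^m(a).$$
Finally, $\mathcal H^m(B_{m-1})=0$ by (i). ∎

### Second-order rectifiable subsets

Let $S\subset A$ be $\mathcal H^m$-measurable and of finite measure. Suppose that countably many $m$-dimensional $C^2$ submanifolds $\Sigma$ cover $\mathcal H^m$-almost all of $S$.

The approximate tangent plane $\operatorname{ap\,Tan}(S,a)$ and the approximate second differential $\operatorname{ap}D^2S(a)$ are defined in [S2]. We need only their basic compatibility property, which follows from [S2, 3.22] and [F2, 2.10.19(4)]. At almost every $a\in S\cap\Sigma$, the former is $T_a\Sigma$, and the latter restricts on $T_a\Sigma$ to the second fundamental form $\mathbf b_\Sigma(a)$.

**Theorem 3** ([S1, Theorem 1.3]). *There is $R\subset S$ with $\mathcal H^m(S\setminus R)=0$ such that, for $\mathcal H^{n-1}$-almost every $(a,u)\in N|R$,*
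$$T=\operatorname{ap\,Tan}(S,a),\qquad Q(p,p')=-\operatorname{ap}D^2S(a)(p,p')\cdot u\quad\text{for }p,p'\in T.$$

The argument of [S1, §6] is already short, and we follow it for completeness.

*Proof.* Let $R_\Sigma$ consist of the points of $S\cap\Sigma$ where the compatibility property holds and $S\cap\Sigma$ has density one in $\Sigma$. The union $R$ of the sets $R_\Sigma$ has full measure in $S$.

At $a\in R_\Sigma$, every vector of $T_a\Sigma$ is a velocity of $A$. By (3), $u\perp T_a\Sigma$ whenever $(a,u)\in N$. Thus $N|R_\Sigma$ lies in the classical unit normal bundle of $\Sigma$, which is a $C^1$ manifold of dimension $n-1$. By locality, $L$ is the tangent plane of this manifold at almost every point of $N|R_\Sigma$.

At such a point $T=T_a\Sigma$. The Weingarten equation gives $p\cdot q'=-\mathbf b_\Sigma(a)(p,p')\cdot u$ for $p\in T$ and $(p',q')\in L$, as required. ∎
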